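\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,bottom=2.5cm,right=2.5cm,top=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OO}{\mathcal{O}_C}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\su}{\mathcal{SU}_C(2)}
\newcommand{\Pd}{\PP^{3g-2}_D}
\newcommand{\PN}{\PP^{2g-2}_N}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{center}
{\LARGE On extensions of line bundles\\[4pt]
and configurations of points on a line}\\[8pt]
{\small A short proof of the Alzati--Bolognesi structure theorem for $\su$}
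\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $C$ be a smooth complex curve of genus $g\geq 2$. Alzati and
Bolognesi proved that a linear projection fibers the moduli space $\su$ over
$\PP^g$, that the general fiber is birational to $\cM_{0,2g}$, and that the
universal pointed curve appears as a family of rational normal curves in a
space of extensions. We give an elementary proof. In suitable linear
coordinates an extension class is a configuration of $2g$ points on the affine
line, and the map to $\su$ forgets the point at infinity. The proof is the
same in every genus and needs no generality assumption on the curve or on the
divisor that defines the projection.
\end{abstract}

\section{Introduction}

There are two classical ways of writing down a rank 2 vector bundle on a
curve. One may modify the trivial bundle at finitely many points, an idea that
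goes back to Weil \cite{We} and that Tyurin \cite{Ty} turned into coordinates
on the moduli space. One may also present the bundle as an extension of line
bundles, which leads to the secant geometry of Lange and Narasimhan \cite{LN}
and Bertram \cite{Ber}. Here we obtain the structure theorem of Alzati and
Bolognesi \cite{AB} by comparing the two descriptions.

Let $C$ be a smooth projective complex curve of genus $g\geq 2$, and let $\su$
be the moduli space of semistable rank 2 bundles on $C$ with trivial
determinant. A divisor $D$ of degree $g$ determines a linear subspace
$\PP_c\subset|2\Theta|$, whose definition is recalled in Section
\ref{ext}. The theta map $\su\to|2\Theta|$, followed by the projection from
$\PP_c$, is a rational map that we denote by $p_{\PP_c}$.

\begin{theorem}[{\cite[Thm.~1.1]{AB}}]\label{main}
Let $D$ be any effective divisor of degree $g$ on $C$. Then $p_{\PP_c}$ is a
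dominant map $\su\dashrightarrow|2D|\cong\PP^g$, and the following hold for a
general $N=p_1+\dots+p_{2g}\in|2D|$.
\begin{enumerate}[\upshape (i)]
\item The fiber $p_{\PP_c}^{-1}(N)$ is irreducible and birational to
$\cM_{0,2g}$.
\item The points $p_i$ span a subspace $\PN$ of $\PP\ext^1(\OO(D),\OO(-D))$,
which dominates $p_{\PP_c}^{-1}(N)$ under the classifying map. The closure of
the general fiber of $\PN\dashrightarrow p_{\PP_c}^{-1}(N)$ is a rational
normal curve through $p_1,\dots,p_{2g}$. The moduli map
$\nu:p_{\PP_c}^{-1}(N)\dashrightarrow\cM_{0,2g}$ of this family of pointed
curves is birational.
\item The inverse of $\nu$ sends a configuration $x=(x_1,\dots,x_{2g})$ to
$\ker(\kappa_x)\otimes\OO(D)$, where $\kappa_x:\OO^{\oplus2}\to\cO_N$ is a
surjection whose kernel on the fiber at $p_i$ is the line $x_i\subset\CC^2$.
\end{enumerate}
\end{theorem}

The refinement in low genus comes out of the same construction.

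\begin{theorem}[{\cite[Thm.~1.2]{AB}}]\label{low}
Suppose that $g=2$, or that $g=3$ and $C$ is not hyperelliptic. Then the
closure of the general fiber of $p_{\PP_c}$ is isomorphic to
$\cM_{0,2g}^{GIT}$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{AB} is written for $D$ general and,
when $g>2$, for $C$ not hyperelliptic. It treats $g=2$ (following \cite{Bo}),
$g=3$ and $g\geq4$ separately. It uses Bertram's description of the linear
system of the classifying map, an analysis of its base locus, Kapranov's
blow-up model of $\overline{\cM}_{0,2g+1}$, and a theorem of Pareschi and Popa
\cite{PP} for the dimension of $\PP_c$. For (iii) it relies on Bolognesi and
Brivio \cite{BB}, who construct a fibration in quotients of point sets in
every rank by passing through moduli spaces of $\alpha$-stable coherent
systems. Their theorem does not concern the curves of (ii). Bolognesi and
Fern\'andez Vargas \cite{BF} extend (i) and (ii) to hyperelliptic curves,
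again through the results of Bertram and Kapranov.

We need none of these tools. Write $E_x=\ker(\kappa_x)\otimes\OO(D)$. When
$h^0(E_x(D))=2$, the bundle remembers $x$ up to projectivities, because $x_i$
is the line of sections of $E_x(D)$ that vanish at $p_i$. On the other side,
the coboundary of
$$0\lra\OO(-N)\lra\OO\lra\cO_N\lra0$$
identifies $\PN$ with $\PP(\CC^{2g}/\text{constants})$, and the extension with
coordinates $y\in\CC^{2g}$ is $E_y$. So the classifying map takes $2g$ points
modulo affine transformations to the same points modulo projective
transformations. Its fibers are obtained by moving the point at infinity, and
this gives the usual parametrization of a rational normal curve.

This identification of coordinates (Lemma \ref{coord}), which makes the secant
criterion of \cite[Prop.~1.1]{LN} explicit for the divisor $N$, is the main
simplification. The other is a direct determination of $\PP_c$ (Proposition
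\ref{center}). The remaining ideas are borrowed, although we prove what we use
of them. The correspondence between $E_x$ and $x$ is Tyurin's; see also
\cite[Sect.~1.1]{ER}, and \cite[Sect.~4]{HL} for a detailed study in genus 2.
It underlies \cite{BB} as well, where split bundles serve as test objects, as
they do in our Lemma \ref{dominant}. Reading the projection on a copy of $C$
in $\pic^{g-1}(C)$ comes from \cite[Sect.~4]{AB}, and our stability argument
is a variant of one in \cite[Sect.~7]{AB}. The relation between pointed
rational normal curves and $\cM_{0,n}$ is classical; see \cite{DO,Ka}.

We write $K$ for a canonical divisor, $\equiv$ for linear equivalence and
$[E]$ for the S-equivalence class of $E$. Projective spaces parametrize lines.
Fibers of projections and of classifying maps are taken in the open sets where
these constructions are defined, with their reduced structure.

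\medskip
\textbf{Description of contents.}
Section 2 lists the standard facts that we use. In Section 3 we express
$p_{\PP_c}$ by restricting theta divisors to $C$. Section 4 parametrizes its
fibers by configurations of points. In Section 5 we write down the rational
normal curves and conclude the proof of Theorem \ref{main}. Section 6 contains
the proof of Theorem \ref{low}.

\section{Theta divisors and spaces of extensions}

\subsection{The theta map and the Kummer variety}

Let $\Theta\subset\pic^{g-1}(C)$ be the divisor of effective line bundles. We
use three standard facts.

\begin{enumerate}[(T1)]
\item There is a morphism $\theta:\su\to|2\Theta|$ such that, for every
semistable $E$, $\theta(E)$ is the determinantal divisor supported on
$\{M\mid h^0(E\otimes M)\neq0\}$ \cite{Bea}.
\item The image of the Kummer map $\Jac(C)\to|2\Theta|$,
$L\mapsto\theta(L\oplus L^{-1})$, spans $|2\Theta|$. The hyperplane of
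divisors through a point $M$ pulls back to the sum of the two theta divisors
$\{L\mid M\otimes L\in\Theta\}$ and $\{L\mid M\otimes L^{-1}\in\Theta\}$. This
is the addition formula for theta functions; see \cite{Mu}.
\item If $\deg G=g$, the map $p\mapsto\OO(G-p)$ pulls $\cO(\Theta)$ back to
$\OO(G)$. If $\deg G=g-2$, the map $p\mapsto\OO(G+p)$ pulls it back to
$\OO(K-G)$. This is Riemann's theorem; see \cite[Ch.~11]{BL}.
\end{enumerate}

\subsection{Extensions and the subspace $\PP_c$}\label{ext}

Fix an effective divisor $D$ of degree $g$ and set
$$\Pd=\PP\ext^1(\OO(D),\OO(-D))=\PP H^1(\OO(-2D))=|K+2D|^*.$$
The curve is embedded in this space by $|K+2D|$. By Serre duality, the point
$p\in C$ is the kernel of $H^1(\OO(-2D))\to H^1(\OO(p-2D))$. The
\emph{classifying map} $\varphi_D:\Pd\dashrightarrow\su$ sends an extension to
the class of its middle term, whenever the latter is semistable.

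Put $B=K-D$. Following \cite{AB}, let $\PP_c\subset|2\Theta|$ be the linear
span of the points $\theta(E)$, where $E$ runs over the semistable extensions
\begin{equation}\label{extB}
0\lra\OO(-B)\lra E\lra\OO(B)\lra0.
\end{equation}
It makes no difference whether the split extension is allowed: it is unstable
if $g>2$, and S-equivalent to all the others if $g=2$.

\section{The projection as a restriction of theta divisors}

Let $j:C\to\pic^{g-1}(C)$ be the map $p\mapsto\OO(D-p)$. By (T3) it induces a
linear map $j^*:H^0(\cO(2\Theta))\to H^0(\OO(2D))$, hence a rational map
$$\Delta:\su\dashrightarrow|2D|\cong\PP^g,\qquad \Delta(E)=j^*\theta(E).$$
By (T1), for a reduced divisor $N\in|2D|$ and a semistable bundle $E$,
\begin{equation}\label{support}
\Delta(E)=N\quad\Longleftrightarrow\quad
\{p\in C\mid h^0(E(D-p))\neq0\}=N.
\end{equation}
Indeed, an effective divisor of degree $2g$ with the same support as $N$ is
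equal to $N$.

\begin{lemma}\label{dominant}
A general $N\in|2D|$ is reduced and lies in the image of $\Delta$.
\end{lemma}

\begin{proof}
The system $|2D|$ has degree $2g$, so it has no base points and its general
member is reduced. For general $L\in\Jac(C)$, the systems $|L(D)|$ and
$|L^{-1}(D)|$ consist of single divisors $A$ and $A'$. The sum $A+A'\in|2D|$
determines $A$, hence $L$, up to finitely many choices. Since
$\dim\Jac(C)=\dim|2D|$, a general $N$ is such a sum. Then
$\Delta(L\oplus L^{-1})=N$ by (\ref{support}).
\end{proof}

The next proposition serves only to match $\Delta$ with the definition of the
fibration given in \cite{AB}. The arguments of the later sections concern
$\Delta$ and do not depend on it.

\begin{proposition}\label{center}
The map $j^*$ is surjective and $\PP_c=\PP(\ker j^*)$. In other words,
$p_{\PP_c}=\Delta$.
\end{proposition}

\begin{proof}
Surjectivity follows from Lemma \ref{dominant}, so $\PP(\ker j^*)$ has
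codimension $g+1$. If $E$ is as in (\ref{extB}), then $E(D-p)$ surjects onto
$\OO(K-p)$, so $h^0(E(D-p))=h^1(E(D-p))\neq0$ for all $p$. Hence
$\PP_c\subset\PP(\ker j^*)$. It remains to show that $\PP_c$ and $g+1$ further
points span $|2\Theta|$. We take them among the Kummer points
$$k(A)=\theta\bigl(\OO(A-D)\oplus\OO(D-A)\bigr),\qquad
A\text{ effective of degree }g.$$

\textbf{Step 1.} \emph{If $A$ is special, then $k(A)\in\PP_c$.} Write
$A\equiv K-Q$ with $Q$ effective, so that $A-D\equiv B-Q$. Choose surjections
of $\OO(B)$ and $\OO(Q-B)$ onto $\cO_Q$, and let $E$ be their fiber product.
The first projection presents $E$ as an extension (\ref{extB}). The second
presents it as an extension of $\OO(Q-B)$ by $\OO(B-Q)$, so $E$ is semistable
and $\theta(E)=k(A)$.

\smallskip
\textbf{Step 2.} \emph{Let $R+z+z'$ be a sum of $g+1$ general points. If a
hyperplane $H\supset\PP_c$ contains $k(R+z)$ and $k(R+z')$, then it contains
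$k(R+p)$ for all $p\in C$.} By (T2) and (T3), the map $p\mapsto k(R+p)$ pulls
$\cO(1)$ back to $\OO(K+2D-2R)$. The residual divisor $R'\in|K-R|$ is again a
general effective divisor of degree $g-1$, so $R'+z+z'$ is reduced. The
equation of $H$ vanishes at $z$ and $z'$, and at the points of $R'$ by Step 1.
It therefore gives a section of $\OO(2D-R-z-z')$. This section is zero,
because $h^0(\OO(2D))=g+1$ and the points are general.

\smallskip
\textbf{Step 3.} Let $\Omega\subset C^{g+1}$ be a dense open set on which Step
2 applies, whichever two entries are taken as $z,z'$. Say that a tuple
$(z_0,\dots,z_g)$ \emph{belongs to $H$} if $k(\sum_{i\neq m}z_i)\in H$ for
$m=0,\dots,g$. Fix a tuple in $\Omega$, and suppose that it belongs to a
hyperplane $H\supset\PP_c$.

By Step 2, a tuple of $\Omega$ that belongs to $H$ still does so after one
entry $z_l$ is changed arbitrarily: use $R=\sum_{i\neq l,m}z_i$ for each
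$m\neq l$. Change the entries of our tuple, one at a time, into those of a
general $w\in C^{g+1}$. The intermediate tuples lie in $\Omega$, since this is
an open condition on $w$ that holds when $w$ is the initial tuple. So $w$
belongs to $H$. Thus $H$ contains the general Kummer point, contrary to (T2).
Hence $\PP_c$ and the $g+1$ points $k(\sum_{i\neq m}z_i)$ span $|2\Theta|$.
\end{proof}

\section{Fibers of the projection and configurations of points}

Fix a reduced divisor $N=p_1+\dots+p_{2g}$ in the image of $\Delta$, and
identify $\OO(2D)$ with $\OO(N)$. We view points of $\PP^1$ as lines in
$\CC^2$, the number $t\in\CC$ being the line through $(t,1)$. For
$x\in(\PP^1)^{2g}$ let
$$F_x=\ker\Bigl(\kappa_x:\OO^{\oplus2}\lra
\bigoplus_i(\CC^2/x_i)_{p_i}\cong\cO_N\Bigr),\qquad E_x=F_x(D).$$
The $E_x$ form an algebraic family of rank 2 bundles with trivial determinant,
and projectively equivalent configurations give isomorphic bundles.

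The bundle $E_x(D)=F_x(N)$ contains $\OO^{\oplus2}$ and agrees with it away
from $N$. Near $p_i$ it has the frame $(v_i/z,\,w_i)$, where $z$ is a local
parameter and $(v_i,w_i)$ is a basis of $\CC^2$ with $v_i\in x_i$. Hence a
nonzero constant vector $v\in\CC^2$, seen as a section of $E_x(D)$, has zero
divisor
\begin{equation}\label{zeros}
\operatorname{div}(v)=\sum_{i\,:\,v\in x_i}p_i .
\end{equation}
Let $T\subset(\PP^1)^{2g}$ be the $\PGL_2$-invariant open set where
$h^0(E_x(D))=2$, that is, where all sections of $E_x(D)$ are constant.

\begin{lemma}\label{dictionary}
\begin{enumerate}[\upshape (a)]
\item If $x\in T$, then $E_x$ is semistable. It is stable if the $x_i$ are
distinct.
\item If $x\in T$ and $E_y\cong E_x$, then $y$ is projectively equivalent to
$x$.
\item $\Delta^{-1}(N)=\{[E_x]\mid x\in T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L\subset E_x(D)$ be a line subbundle of degree at least $g$. The
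constant sections generate a sheaf of rank 2, so $h^0(L)\leq1$. By
Riemann--Roch, $\deg L=g$ and $h^0(L)=1$. A nonzero section of $L$ has $g$
zeros, so by (\ref{zeros}) $g\geq2$ of the $x_i$ coincide.

(b) We have $y\in T$ too. On global sections, an isomorphism
$E_y(D)\to E_x(D)$ gives an automorphism of $\CC^2$. It preserves vanishing at
$p_i$, so it takes $y_i$ to $x_i$ by (\ref{zeros}).

(c) If $x\in T$, then $\Delta(E_x)=N$ by (\ref{zeros}) and (\ref{support}).
Conversely, suppose that $\Delta(E)=N$. By Riemann--Roch $h^0(E(D))\geq2$, and
by (\ref{support}) no nonzero section of $E(D)$ vanishes outside $N$. So
$h^0(E(D))=2$ and the evaluation map $\OO^{\oplus2}\to E(D)$ is injective. Its
determinant has $2g$ zeros and vanishes at each $p_i$, so these zeros are
simple. It follows that $E(D-N)\subset\OO^{\oplus2}$, with quotient of length
one at each $p_i$. Thus $E(D-N)=F_x$ for some $x$. Then $E\cong E_x$ and
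$x\in T$.
\end{proof}

We identify $\cM_{0,2g}$ with the set of configurations of distinct points
such that $(x_1,x_2,x_3)=(\infty,0,1)$. The universal curve is then
$\cM_{0,2g}\times\PP^1$, with the sections $x_i$. Put $U=\cM_{0,2g}\cap T$.

\begin{proposition}\label{birational}
The fiber $\Delta^{-1}(N)$ is irreducible, $U$ is dense in $\cM_{0,2g}$, and
the morphism $\mu:U\to\Delta^{-1}(N)$, $x\mapsto[E_x]$, is birational.
\end{proposition}

\begin{proof}
By Lemma \ref{dictionary}(c), the open set $T$ maps onto the nonempty fiber
$\Delta^{-1}(N)$. So $T$ is nonempty and the fiber is irreducible. The
configurations of distinct points are dense in $T$, and each is projectively
equivalent to a point of $U$. Hence $U$ is nonempty and $\mu$ is dominant. By
Lemma \ref{dictionary}(a) and (b), $\mu$ is injective. In characteristic zero
it is therefore birational.
\end{proof}

\section{Extension classes and pointed rational normal curves}

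We keep the same divisor $N$, and consider the sequence
\begin{equation}\label{basic}
0\lra\OO(-N)\lra\OO\lra\cO_N\lra0.
\end{equation}
The kernel of its coboundary
$\partial:\CC^{2g}=H^0(\cO_N)\to H^1(\OO(-N))$ consists of the constant
vectors. The image of the $i$-th basis vector is nonzero and dies in
$H^1(\OO(p_i-N))$, so it represents the point $p_i\in\Pd$. Therefore the span
of $N$ in $\Pd$ is
$$\PN=\PP\bigl(\CC^{2g}/\CC\cdot(1,\dots,1)\bigr).$$
We represent its points by vectors $y$ with $y_1=0$, and use
$[y_2:\dots:y_{2g}]$ as homogeneous coordinates. Then $p_2,\dots,p_{2g}$ are
the coordinate points and $p_1=[1:\dots:1]$.

A vector $y\in\CC^{2g}$ is also a configuration of points of
$\CC\subset\PP^1$. Both readings give the same bundle.

\begin{lemma}\label{coord}
The extension of $\OO(D)$ by $\OO(-D)$ with class $\partial y$ has middle term
$E_y$.
\end{lemma}

\begin{proof}
The class $\partial y$ is represented by the pull-back of (\ref{basic}) along
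$y:\OO\to\cO_N$. The middle term of this pull-back is
$$\{(u,v)\in\OO^{\oplus2}\mid u(p_i)=y_i\,v(p_i)\text{ for all }i\}=F_y .$$
Now twist by $\OO(D)$.
\end{proof}

\begin{proposition}\label{curves}
The map $\varphi_D$ restricts to a dominant map
$\PN\dashrightarrow\Delta^{-1}(N)$. For $x\in U$, the closure of the fiber of
this restriction over $[E_x]$ is a rational normal curve $\Gamma_x$ through
$p_1,\dots,p_{2g}$. The pointed curves $(\Gamma_x;p_1,\dots,p_{2g})$ form a
family isomorphic to the universal curve over $U$.
\end{proposition}

\begin{proof}
The set $T\cap\CC^{2g}$ is dense both in $\CC^{2g}$ and in $T$, so the first
assertion follows from Lemmas \ref{coord} and \ref{dictionary}(c).

Let $x\in U$. By Lemmas \ref{coord} and \ref{dictionary}(a),(b), the fiber
over $[E_x]$ consists of the points $[y]$ with $y=h(x)$ for some
$h\in\PGL_2$. Since $x_1=\infty$ and $y_1=0$, we have $h(z)=c/(z-t)$ with
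$c\neq0$. The only condition on the pole $t$ is that it differ from all the
$x_i$. So the fiber is the image of $\PP^1\setminus\{x_1,\dots,x_{2g}\}$ under
\begin{equation}\label{gamma}
\gamma_x(t)=\Bigl[\frac1{x_2-t}:\dots:\frac1{x_{2g}-t}\Bigr].
\end{equation}
After clearing denominators, the coordinates are the polynomials
$\prod_{m\neq1,i}(x_m-t)$ for $i=2,\dots,2g$. By Lagrange interpolation they
form a basis of the polynomials of degree at most $2g-2$. Hence $\gamma_x$
embeds $\PP^1$ as a rational normal curve $\Gamma_x$. Formula (\ref{gamma})
gives $\gamma_x(x_i)=p_i$ for every $i$, including $x_1=\infty$.

Finally, this basis depends regularly on $x$. So
$(x,t)\mapsto(x,\gamma_x(t))$ is a closed embedding of the universal curve
$U\times\PP^1$ in $U\times\PN$, and it takes the section $x_i$ to the constant
section $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{center} and Lemma \ref{dominant}, $p_{\PP_c}=\Delta$ is
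dominant onto $|2D|$, and Propositions \ref{birational} and \ref{curves} apply
to a general $N$. The first of these gives (i). By the second, over a dense
open subset of $p_{\PP_c}^{-1}(N)$ on which $\mu$ is invertible, the closures
of the fibers form a family of pointed rational normal curves with moduli map
$\nu=\mu^{-1}$. This gives (ii) and, by the definition of $\mu$, also (iii).
\end{proof}

\section{Genus 2 and 3: lines and Segre cubics}

We recall from \cite{DO} that a configuration of $2g$ points of $\PP^1$ is GIT
semistable when no $g+1$ of them coincide. The multilinear $\SL_2$-invariants
identify $\cM_{0,4}^{GIT}$ with $\PP^1$ and embed $\cM_{0,6}^{GIT}$ in $\PP^4$
as the Segre cubic. We also use that $\theta$ is an embedding for the curves
of Theorem \ref{low} \cite{NR1,NR2}.

\begin{proof}[Proof of Theorem \ref{low}]
We extend $\mu$ to the GIT quotient, and then show that it is given by linear
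forms.

\smallskip
\textbf{Step 1.} Suppose that $E_x$ is not semistable, so that $F_x$ has a
line subbundle $L$ of degree at least $1-g$. The saturation of $L$ in
$\OO^{\oplus2}$ is $f^*\cO(-1)$, for a morphism $f:C\to\PP^1$ of degree at
most $g-1$. By our hypothesis on $C$, the morphism $f$ is constant, say with
value $\ell$. Then $L=\OO(-\sum_{x_i\neq\ell}p_i)$, so at least $g+1$ of the
$x_i$ equal $\ell$. Thus $E_x$ is semistable for every GIT semistable $x$, and
$\mu$ extends to a birational morphism $\bar\mu$ of $\cM_{0,2g}^{GIT}$ onto
the closure of $\Delta^{-1}(N)$.

\smallskip
\textbf{Step 2.} Write $x_i=[a_i:b_i]$. For $M\in\pic^{g-1}(C)$ we have
$h^0(M(D))=g$ and $h^1(M(D))=0$. So the cohomology of $E_x\otimes M$ is
computed by the map of $2g$-dimensional spaces
$$H^0(M(D))^{\oplus2}\lra\bigoplus_iM(D)|_{p_i},\qquad
(u,v)\mapsto\bigl(b_iu(p_i)-a_iv(p_i)\bigr)_i .$$
As $M$ varies, its determinant is an equation of $\theta(E_x)$. This equation
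is $\SL_2$-invariant and linear in each $(a_i,b_i)$. Hence
$\theta\circ\bar\mu$ is given by a base point free system of linear forms on
$\PP^1$, or on the Segre cubic.

On $\PP^1$ such a system is complete. On the cubic, an incomplete one would
give the projection from an external point. That projection has degree 3,
whereas $\theta\circ\bar\mu$ is birational onto its image. So in both cases
$\theta\circ\bar\mu$ is a closed embedding, and therefore so is $\bar\mu$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB} A.~Alzati and M.~Bolognesi, A structure theorem for
$\mathcal{SU}_C(2)$ and the moduli of pointed rational curves,
\emph{J. Algebraic Geom.} 24 (2015), 283--310. We follow the numbering of
arXiv:0903.5515, \emph{On rational maps between moduli spaces of curves and of
vector bundles}.

\bibitem{Bea} A.~Beauville, Fibr\'es de rang 2 sur une courbe, fibr\'e
d\'eterminant et fonctions th\^eta, \emph{Bull. Soc. Math. France} 116 (1988),
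431--448.

\bibitem{Ber} A.~Bertram, Moduli of rank-2 vector bundles, theta divisors, and
the geometry of curves in projective space, \emph{J. Differential Geom.} 35
(1992), 429--469.

\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties},
2nd ed., Springer, 2004.

\bibitem{Bo} M.~Bolognesi, A conic bundle degenerating on the Kummer surface,
\emph{Math. Z.} 261 (2009), 149--168.

\bibitem{BB} M.~Bolognesi and S.~Brivio, Coherent systems and modular
subvarieties of $\mathcal{SU}_C(r)$, \emph{Internat. J. Math.} 23 (2012);
arXiv:1109.5467.

\bibitem{BF} M.~Bolognesi and N.~Fern\'andez Vargas, The hyperelliptic theta
map and osculating projections, arXiv:1905.09830.

\bibitem{DO} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective
spaces and theta functions}, Ast\'erisque 165 (1988).

\bibitem{ER} B.~Enriquez and V.~Rubtsov, Hecke--Tyurin parametrization of the
Hitchin and KZB systems, arXiv:math/9911087.

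\bibitem{HL} V.~Heu and F.~Loray, Flat rank 2 vector bundles on genus 2
curves, arXiv:1401.2449.

\bibitem{Ka} M.~M.~Kapranov, Veronese curves and Grothendieck--Knudsen moduli
space $\overline{M}_{0,n}$, \emph{J. Algebraic Geom.} 2 (1993), 239--262.

\bibitem{LN} H.~Lange and M.~S.~Narasimhan, Maximal subbundles of rank two
vector bundles on curves, \emph{Math. Ann.} 266 (1983), 55--72.

\bibitem{Mu} D.~Mumford, Prym varieties I, in \emph{Contributions to
analysis}, Academic Press, 1974, 325--350.

\bibitem{NR1} M.~S.~Narasimhan and S.~Ramanan, Moduli of vector bundles on a
compact Riemann surface, \emph{Ann. of Math.} 89 (1969), 14--51.

\bibitem{NR2} M.~S.~Narasimhan and S.~Ramanan, $2\theta$-linear systems on
abelian varieties, in \emph{Vector bundles on algebraic varieties (Bombay,
1984)}, Oxford Univ. Press, 1987, 415--427.

\bibitem{PP} G.~Pareschi and M.~Popa, Regularity on abelian varieties I,
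\emph{J. Amer. Math. Soc.} 16 (2003), 285--302.

\bibitem{Ty} A.~N.~Tyurin, The classification of vector bundles over an
algebraic curve of arbitrary genus, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 29
(1965), 657--688.

\bibitem{We} A.~Weil, G\'en\'eralisation des fonctions ab\'eliennes,
\emph{J. Math. Pures Appl.} 17 (1938), 47--87.

\end{thebibliography}

\end{document}
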